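\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{defn}{Definition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\RS}{\mathrm{RS}}

\title{A Construction of Superpolynomial Lists for List Recovery of Reed--Solomon Codes in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reed--Solomon codes over prime fields can be list decoded up to capacity with polynomial lists, whereas several constructions give superpolynomial lists over extension fields. These constructions degenerate as the characteristic $p$ grows: either the input lists have at least $p$ elements, or the gap to capacity is $O(1/p)$. This leaves open whether a sufficiently large characteristic guarantees polynomial lists. In this paper, we answer this question in the negative for list recovery. For every rate $R\in(1/6,1)$ and every finite field of order $n=p^m$ with $m$ large, we construct input lists of size two for which the full-length code has $p^{2^{\Omega(m)}}$ codewords at a constant gap from capacity. All constants depend only on $R$. Thus, a polynomial bound for all such codes requires $p\ge n^{\Omega(1)}$. In addition, we show that the Johnson bound for list recovery is asymptotically tight at rate $1/\ell$ for every input list size $\ell\ge2$ prime to $p$, and we extend the construction to additive and multiplicative subgroups.
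\end{abstract}

\section{Introduction}
In list recovery, a decoder is given a list of at most $\ell$ candidate symbols at each of the $n$ positions of a code. It has to output all codewords that agree with these input lists in a prescribed number of positions. The case $\ell=1$ is list decoding. The general case arises in the decoding of concatenated codes and in pseudorandomness; see \cite{RV} for a survey. For a code of rate $R$ over a large alphabet, the best that one can hope for is a small output list at agreement $(R+\epsilon)n$ for every $\epsilon>0$. The number $\epsilon$ is called the gap to capacity.

For Reed--Solomon codes, recent work shows that the size of the output list depends on the arithmetic of the field. Zhu \cite{Zhu} asked, for list decoding, which families of fields and evaluation sets admit polynomial lists near capacity. A basic case of this problem is the following. \emph{Fix $R$, $\ell$ and $\epsilon$. Is the output list polynomial in $n$ as soon as the characteristic is large enough in terms of these parameters?} We settle this question for every $\ell\ge2$.

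\subsection{Known results}\label{subsec:known}
We recall the results that bear on the role of the field. Below, $Q$ is a power of the characteristic $p$.
\begin{itemize}
\item[(1)] Brakensiek et al.~\cite{BCPZZ} proved that Reed--Solomon codes over sufficiently large prime fields are list decodable up to capacity with polynomial lists. The versions of Jeronimo \cite{Jer} and Harsha et al.~\cite{HKS} cover all prime fields. The list bound in \cite{Jer} extends to fields whose characteristic exceeds both the degree of the messages and a constant.

\item[(2)] Guruswami and Rudra \cite{GR} showed that, for $q=Q^h$, there are $Q^{2^h}$ polynomials of degree at most $\frac{q-1}{Q-1}$ that map $\F_q$ into $\F_Q$. This gives large output lists for input lists of size $Q\ge p$. If only $\ell$ symbols are kept in each input list, then the average agreement drops to $\ell n/Q$.

\item[(3)] Ben-Sasson et al.~\cite{BKR} obtained superpolynomial lists for $\ell=1$ at vanishing rate. Alrabiah et al.~\cite{AGG} obtained lists of size $n^{\Omega(\log n)}$ for $\ell=1$ at the rates $Q^{-2}$ and $(1-Q^{-1})^2$, with gap $Q^{-1}-Q^{-2}-o(1)$. Their paper also describes concurrent work of Dao, Kominers, Thaler and Zheng. Zhu \cite{Zhu} obtained lists of this size at every rate for $p=2$.

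\item[(4)] Over prime fields, Alrabiah et al.~\cite{AGG} constructed lists of size $\Omega(n^b)$ at gap $\Omega(b^{-2})$, for every constant $b$. Chen and Zhang \cite{CZ} proved the lower bound $\ell^{\Omega_R(1/\epsilon)}$ for list recovery. For fixed parameters, both bounds are at most polynomial in $n$.
\end{itemize}
In the superpolynomial examples of constant rate in (2) and (3), the gap is at most $\ell/p$. Hence they are all consistent with a positive answer to the above question.

\subsection{Our result}
Let $L_\ell(S,k,A)$ denote the largest output list of the Reed--Solomon code with evaluation set $S$ and dimension $k$, for input lists of size at most $\ell$ and agreement at least $A$. Our main result is a lower bound in which neither the input list size nor the gap depends on the characteristic.

\begin{theorem}\label{thm:main}
For every $R\in(0,1)$, there are constants $\epsilon,c>0$ and positive integers $s,m_0$, with $s=1$ if $R>1/6$, such that the following holds. For every prime $p$ and every multiple $m\ge m_0$ of $s$, the code of length $n=q=p^m$ satisfies
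\[
L_2\big(\F_q,\lfloor Rn\rfloor,(R+\epsilon)n\big)\ \ge\ p^{2^{cm}}.
\]
\end{theorem}

The bound can be written as
\[
p^{2^{cm}}=p^{\,n^{c/\log_2p}}=n^{2^{cm}/m}.
\]
Thus, the list has size $2^{n^{\Omega(1)}}$ in every fixed characteristic, however large. For $R>1/6$, it is superpolynomial along \emph{every} sequence of fields with $m\to\infty$, that is, whenever $p=n^{o(1)}$. Since $L_\ell\ge L_2$, the same holds for all $\ell\ge2$.

When the field contains the $\ell$-th roots of unity, we obtain almost full agreement on several classes of evaluation sets.

\begin{theorem}\label{thm:table}
Let $Q$ be a prime power, let $\ell\ge2$ be a divisor of $Q-1$, let $1\le D<\ell$ be an integer, and put $q=Q^h$. Let $S$, $k$ and $N$ be as in a row of Table \ref{tab:1}, with $k\le n=|S|$. Then
\[
L_\ell\big(S,k,(1-1/Q)n\big)\ge Q^{N-2}\qquad\text{and}\qquad L_{\ell+1}(S,k,n)\ge Q^{N-2}.
\]
\end{theorem}

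\begin{table}[ht]
\centering\small
\caption{Parameters of Reed--Solomon codes with large output lists}\label{tab:1}
\medskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c}
\hline
Evaluation set $S$ & Dimension & $N$\\ \hline\hline
any subset of $\F_q$ & $k>D(q-1)/\ell$ & $(D+1)^h$\\ \hline
any additive subgroup of index $r$ in $\F_q$ & $k>Dn/\ell$ & $(D+1)^h/r$\\ \hline
the multiplicative subgroup of index $r$ in $\F_q^*$ & $k>2Dn/\ell$ & $(D+1)^h/r$\\ \hline
any $h$-dimensional $\F_Q$-subspace of a finite field & $k>Dn/\ell$ & $\binom{h+D}{D}$\\ \hline\hline
\end{tabular}
\end{table}

The first row shows that the Johnson bound is asymptotically tight at rate $1/\ell$ for every $\ell\ge2$ prime to $p$; see Corollary \ref{cor:johnson}. In the examples of \cite{GR}, the input list size is a power of $p$.

\subsection{Our techniques}
The construction has four steps:
\begin{itemize}
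\item[(i)] take a large space of low-degree polynomials that map $\F_q$ into a subfield $\F_Q$;
\item[(ii)] if a smaller domain is needed, pass to the invariants of an additive or multiplicative group and descend to the quotient;
\item[(iii)] compose with a polynomial $\phi$ that is constant on $\ell$ large subsets of $\F_Q$;
\item[(iv)] multiply by a fixed polynomial to reach the prescribed rate.
\end{itemize}
The polynomials in step (i) have degree about $q/Q$. If $\phi$ has degree about $Q/e$, then the compositions have degree about $q/e$, and each fibre of $\phi$ of full size captures about $1/e$ of the positions. The parameter $Q$ cancels from both quantities. This is what removes the dependence on the characteristic.

Step (i) is the construction of Guruswami and Rudra \cite{GR}. Powers of their polynomials also occur in the theory of minimal value set polynomials \cite{BC,BR}. The polynomials $\phi$ are good polynomials in the sense of Tamo and Barg \cite{TB}, and Dickson polynomials were used in that role by Liu et al.~\cite{LMT}. Our contribution is to combine these objects with the descent in step (ii) so as to obtain list-recovery bounds that are uniform in the field.

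\subsection{Organization}
Section 2 fixes the definitions and notation. Section 3 gives the construction and the proof of Theorem \ref{thm:main}. Section 4 treats other evaluation sets and proves Theorem \ref{thm:table}. Section 5 contains concluding remarks.

\section{Preliminaries}
Let $K$ be a finite field, let $S\subseteq K$ have $n$ elements, and let $1\le k\le n$. The Reed--Solomon code $\RS(S,k)$ consists of the vectors $(P(a))_{a\in S}$ with $P\in K[X]$ and $\deg P<k$. Distinct polynomials give distinct codewords, and we identify the two.

Given input lists $\Lambda_a\subseteq K$ for $a\in S$, the \emph{agreement} of $P$ is the number of $a\in S$ with $P(a)\in\Lambda_a$. Thus $L_\ell(S,k,A)$ is the maximum, over all input lists with $|\Lambda_a|\le\ell$, of the number of codewords with agreement at least $A$. Guruswami and Sudan \cite{GS} showed that this number is polynomial in $n$ and $\ell$ if
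\begin{equation}\label{eq:johnson}
A>\sqrt{\ell(k-1)n}.
\end{equation}
This is the Johnson bound for list recovery. We use it only for comparison.

\begin{defn}
Let $\F_Q\subseteq K$ and let $W\subseteq K$ be nonempty. A \emph{subfield space on $W$ of degree $\delta$} is an $\F_Q$-vector space $\mF\subseteq K[X]$ of polynomials of degree at most $\delta$, together with an element $B\in\mF$, such that
\[
B(a)\ne0\quad\text{and}\quad F(a)/B(a)\in\F_Q\qquad\text{for all }F\in\mF\text{ and }a\in W.
\]
\end{defn}

\begin{defn}
Let $\phi\in\F_Q[Y]$ have degree $d\ge1$. An element $\lambda\in\F_Q$ is a \emph{full value} of $\phi$ if $\phi-\lambda$ has $d$ distinct roots in $\F_Q$.
\end{defn}

We also fix the following notation.
\begin{itemize}
\item $Q$ is a power of a prime $p$, and $q=Q^h$ with $h\ge1$.
\item For $j=(j_0,\dots,j_{h-1})\in\Z^h$, we put $v(j)=\sum_i j_iQ^i$ and $\pi j=(j_{h-1},j_0,\dots,j_{h-2})$. Then
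\begin{equation}\label{eq:rot}
v(\pi j)=Qv(j)-j_{h-1}(q-1).
\end{equation}
\item For a finite set $U\subseteq K$, we put $Z_U(X)=\prod_{a\in U}(X-a)$. If $U$ is an additive subgroup, then $Z_U$ is an additive polynomial. If $U$ is an $\F_Q$-subspace, then $Z_U$ is $\F_Q$-linear \cite{Ore}.
\end{itemize}

\section{New construction of large output lists}
The first lemma is a form of the count in \cite{GR}. We include the proof because we need general sets of exponents.

\begin{lemma}\label{lem:subfield}
Let $E\subseteq\Z^h$ contain $0$ and be closed under $\pi$. Assume that all entries of the vectors in $E$ lie in a fixed set of at most $Q$ consecutive integers. Put
\[
\mF_E=\Big\{\sum_{j\in E}c_jX^{v(j)}:\ c_j\in\F_q,\ c_{\pi j}=c_j^Q\text{ for all }j\in E\Big\}.
\]
\begin{itemize}
\item[(a)] The set $\mF_E$ is an $\F_Q$-space of Laurent polynomials of dimension $|E|$. It contains $1$, and its elements map $\F_q^*$ into $\F_Q$.
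\item[(b)] If $E\subseteq\{0,\dots,Q-1\}^h$, then $\mF_E$ consists of exactly those polynomials $\sum_{j\in E}c_jX^{v(j)}\in\F_q[X]$ that map $\F_q$ into $\F_Q$.
\end{itemize}
\end{lemma}
\begin{proof}
By the assumption on the entries, $v$ is injective on $E$. Consider an orbit of $\pi$ of length $b$, so that $b\mid h$. One coefficient on this orbit can be chosen freely in $\F_{Q^b}$, and it determines the others. Hence the orbit contributes $b$ to the dimension, and $\dim\mF_E=|E|$. The orbit $\{0\}$ gives the constants in $\F_Q$.

For an arbitrary $F=\sum_{j\in E}c_jX^{v(j)}$ over $\F_q$, put $F^*=\sum_{j\in E}c_j^QX^{v(\pi j)}$. Then $F\in\mF_E$ if and only if $F=F^*$. By \eqref{eq:rot}, we have $F(a)^Q=F^*(a)$ for all $a\in\F_q^*$. This proves (a). In case (b), the same equality holds at $a=0$, and both $F$ and $F^*$ have degree less than $q$. Therefore $F$ maps $\F_q$ into $\F_Q$ if and only if $F=F^*$.
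\end{proof}

The next lemma moves these spaces to an additive subgroup. The degree decreases by the same factor as the size of the domain.

\begin{lemma}\label{lem:additive}
Let $E\subseteq\{0,\dots,Q-1\}^h$ be nonempty, closed under $\pi$, and closed under decreasing a positive entry by one. Put $\Delta=\max_{j\in E}v(j)$. Let $W$ be an additive subgroup of index $r$ in $\F_q$. Then there is a subfield space on $W$ of degree $\lfloor\Delta/r\rfloor$ and dimension at least $|E|/r$, with $B=1$.
\end{lemma}
\begin{proof}
We first realize $W$ as a quotient of $\F_q$, following Ore \cite{Ore}. The group $V=Z_W(\F_q)$ has order $r$. The polynomial $Z_V(Z_W(X))$ is monic of degree $q$ and vanishes on $\F_q$, so it equals $X^q-X$. Since $Z_W$ is additive with coefficients in $\F_q$, we get
\[
Z_W\big(Z_V(Z_W(X))\big)=Z_W(X^q-X)=Z_W(X)^q-Z_W(X).
\]
As $Z_W$ is nonconstant, this gives $Z_W(Z_V(X))=X^q-X$. Hence $Z_V(\F_q)\subseteq W$. Both sets have $q/r$ elements, so $Z_V(\F_q)=W$.

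For $b\in V$, define $(\tau_bF)(X)=F(X+b)$. The identity
\[
(X+b)^{v(j)}=\prod_i\big(X^{Q^i}+b^{Q^i}\big)^{j_i}
\]
and Lemma \ref{lem:subfield}(b) show that $\tau_b$ is an $\F_Q$-linear operator on $\mF_E$. It satisfies $(\tau_b-1)^p=0$. So on every $\tau_b$-stable subspace of dimension $N$, its fixed space has dimension at least $N/p$. The operators $\tau_b$ commute. Applying this observation successively to an $\F_p$-basis of $V$, we find that the $V$-invariant elements of $\mF_E$ form a space of dimension at least $|E|/r$.

Let $F$ be such an element, and write it uniquely as $F=\sum_i g_iZ_V^i$ with $\deg g_i<r$. Since $Z_V$ is $V$-invariant, so is each $g_i$. Then $g_i-g_i(0)$ has $r$ roots, and hence $g_i$ is constant. Thus $F=\overline F(Z_V)$ for a unique $\overline F\in\F_q[X]$ of degree at most $\Delta/r$. The map $F\mapsto\overline F$ is injective and $\F_Q$-linear, it sends $1$ to $1$, and $\overline F(W)=F(\F_q)\subseteq\F_Q$. Its image is the required space.
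\end{proof}

\begin{lemma}\label{lem:good}
\leavevmode
\begin{itemize}
\item[(a)] If $e\mid Q-1$, then $Y^{(Q-1)/e}$ has $e$ full values, namely the $e$-th roots of unity.
\item[(b)] Let $Q=p\ge5$, and choose $\eta\in\{1,-1\}$ with $p\equiv\eta\pmod 6$. Then there is a polynomial over $\F_p$ of degree $d=(p-\eta)/6$ for which $1$ and $-1$ are full values.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) holds because $\F_Q^*$ is cyclic.

For (b), let $\phi$ be the Dickson polynomial of degree $d$, defined by $\phi(z+z^{-1})=z^d+z^{-d}$. Let $G$ be the subgroup of order $6d=p-\eta$ in $\F_{p^2}^*$. For $z\in G$ we have $z^p=z^{\eta}$, so $z+z^{-1}\in\F_p$. The map $z\mapsto z^d$ sends $G$ onto the sixth roots of unity and is $d$-to-one.

There are $2d$ elements $z\in G$ for which $z^d$ has order $6$, and they satisfy $z^d+z^{-d}=1$. They form $d$ pairs $\{z,z^{-1}\}$, and different pairs give different values of $z+z^{-1}$. Hence $\phi-1$ has $d$ distinct roots in $\F_p$. In the same way, the elements for which $z^d$ has order $3$ give $d$ distinct roots of $\phi+1$.
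\end{proof}

\noindent\textbf{Construction of the input lists and the codewords.}
\begin{enumerate}
\itemindent12pt
\item[Step 1:] Choose a subfield space $(\mF,B)$ on a set $W\subseteq K$, of degree $\delta$ and dimension $N$. Choose $\phi\in\F_Q[Y]$ of degree $d$, and a set $\Lambda$ of $\ell$ full values of $\phi$.

\item[Step 2:] Choose an evaluation set $S\subseteq K$ and a subset $U\subseteq S$ of size $u$. Put $T=(S\cap W)\setminus U$ and define the input lists
\[
\Lambda_a=\begin{cases}\{Z_U(a)B(a)^d\lambda:\ \lambda\in\Lambda\}&\text{if }a\in T,\\ \{0\}&\text{if }a\in S\setminus T.\end{cases}
\]

\item[Step 3:] For every $F\in\mF$, define $P_F=Z_U\,B^d\,\phi(F/B)$.
\end{enumerate}

\begin{theorem}\label{thm:construction}
Assume that $u+d\delta<k\le|S|$. Then at least $Q^{N-2}$ distinct polynomials $P_F$ are codewords of $\RS(S,k)$ with agreement at least
\[
u+\frac{\ell d}{Q}\,|T|.
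\]
\end{theorem}
\begin{proof}
The expression $B^d\phi(F/B)$ is a form of degree $d$ in $F$ and $B$. Hence $P_F$ is a polynomial of degree at most $u+d\delta<k$. It vanishes on $U$, so it agrees with the input lists there. At a point $a\in T$, it agrees with the input list whenever $F(a)/B(a)$ belongs to
\[
\Gamma=\{y\in\F_Q:\ \phi(y)\in\Lambda\}.
\]
Since the elements of $\Lambda$ are full values, we have $|\Gamma|=\ell d$. In particular, $d\le Q$.

Partition $\mF$ into the $Q^{N-1}$ cosets $\{F+yB:\ y\in\F_Q\}$. For fixed $F$ and $a\in T$, the element $F(a)/B(a)+y$ runs through $\F_Q$ as $y$ does. Therefore
\[
\sum_{y\in\F_Q}\big|\{a\in T:\ F(a)/B(a)+y\in\Gamma\}\big|=\ell d\,|T|.
\]
Thus, every coset contains an element $F$ for which $P_F$ has the stated agreement.

Finally, $P_F$ determines the element $\phi(F/B)$ of the field $K(X)$. An equation of degree $d$ has at most $d$ solutions in this field, so at most $d$ elements of $\mF$ give the same codeword. We obtain at least $Q^{N-1}/d\ge Q^{N-2}$ distinct codewords.
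\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Choose integers $e$ and $s$ as follows:
\[
(e,s)=\begin{cases}
(2,\,1)&\text{if }1/2<R<1,\\
(6,\,1)&\text{if }1/6<R\le1/2,\\
\big(\lfloor1/R\rfloor+1,\ |(\Z/e\Z)^*|\big)&\text{if }0<R\le1/6.
\end{cases}
\]
In each case $1/e<R<1/2+1/e$. Hence
\[
\gamma=\frac1e\Big(1+\frac2e-2R\Big)>0.
\]
Put $K=S=\F_q$ and $k=\lfloor Rn\rfloor$. We distinguish two cases according to a threshold $p_0=p_0(R)\ge\max\{e,3\}$, which is fixed in the first case.

\medskip
\noindent\emph{Case 1: $p>p_0$.} Put $Q=p^s$ and $h=m/s$. If $1/6<R\le1/2$, we use Lemma \ref{lem:good}(b). Otherwise $e\mid Q-1$ by Euler's theorem, and we use Lemma \ref{lem:good}(a). In both cases we get a polynomial $\phi\in\F_Q[Y]$ of degree $d=(Q\pm1)/e$ with at least two full values.

Lemma \ref{lem:subfield} with $E=\{0,1\}^h$ gives a subfield space on $W=\F_q$ of dimension $2^h$ and degree $\delta=(q-1)/(Q-1)$. Put $u=k-1-d\delta$. Since $n\ge Q\ge p$, the following limits hold as $p\to\infty$, uniformly in $h$:
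\[
\frac dQ\to\frac1e,\qquad \frac{d\delta}{n}=\frac{d}{Q-1}\Big(1-\frac1n\Big)\to\frac1e,\qquad \frac un\to R-\frac1e>0.
\]
Consequently,
\[
\frac1n\Big(u+\frac{2d}{Q}(n-u)\Big)\ \to\ R-\frac1e+\frac2e\Big(1-R+\frac1e\Big)=R+\gamma .
\]
Fix $p_0$ so that, for all $p>p_0$ and all $h$, we have $u\ge0$ and the left-hand side is at least $R+\gamma/2$. Take any $U\subseteq\F_q$ of size $u$. By Theorem \ref{thm:construction} with $\ell=2$,
\begin{equation}\label{eq:large}
L_2\big(\F_q,k,(R+\gamma/2)n\big)\ge Q^{2^h-2}\ge p^{2^{m/s}-2}.
\end{equation}

\medskip
\noindent\emph{Case 2: $p\le p_0$.} Fix an integer $t$ with $2^{-t}\le\frac12\min\{R,1-R\}$, and assume that $m\ge t+4$. Put $Q=p$ and $h=m$. Let $W$ be an additive subgroup of index $p^t$ in $\F_q$. Its size $w=n/p^t$ satisfies
\[
6p\le w\le\tfrac12\min\{R,1-R\}\,n.
\]

Let $E\subseteq\{0,1\}^m$ consist of the vectors with no two cyclically adjacent ones. It contains every vector supported on $\{0,2,\dots,2\lfloor m/2\rfloor-2\}$, so $|E|\ge2^{\lfloor m/2\rfloor}$. For $j\in E$ we have
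\[
v(j)<q\,(p^{-1}+p^{-3}+p^{-5}+\cdots)=\frac{qp}{p^2-1}\le\frac{4q}{3p}.
\]
By Lemma \ref{lem:additive}, there is a subfield space on $W$ of degree $\delta=\lfloor4w/(3p)\rfloor$ and dimension at least $2^{\lfloor m/2\rfloor}p_0^{-t}$.

Take $\phi=Y$, $\Lambda=\{0,1\}$ and $u=k-1-\delta$. Then
\[
u>Rn-2-\frac{4w}{3p}\ge2w-2-\frac{2w}3>0\qquad\text{and}\qquad u\le Rn\le n-w.
\]
Hence we can choose $U$ of size $u$ disjoint from $W$, so that $T=W$. The agreement in Theorem \ref{thm:construction} is
\[
u+\frac{2w}p>Rn-2+\frac{2w}{3p}\ge Rn+\frac{w}{3p}\ge\Big(R+\frac1{3p_0^{t+1}}\Big)n.
\]
This gives
\begin{equation}\label{eq:small}
L_2\Big(\F_q,k,\Big(R+\frac1{3p_0^{t+1}}\Big)n\Big)\ge p^{\,2^{\lfloor m/2\rfloor}p_0^{-t}-2}.
\end{equation}

\medskip
Now put $\epsilon=\min\{\gamma/2,\,1/(3p_0^{t+1})\}$ and $c=1/(3s)$. Choose $m_0\ge t+4$ such that the exponents of $p$ in \eqref{eq:large} and \eqref{eq:small} are at least $2^{cm}$ for all $m\ge m_0$. All these constants depend only on $R$. This completes the proof.
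\end{proof}

The following examples show the two choices of $\phi$ in Lemma \ref{lem:good}. In both, we take $E=\{0,1\}^m$ and $U=\emptyset$.

\begin{ex}
Let $p=2^{31}-1$ and $n=q=p^m$. Take $\phi=Y^{(p-1)/2}$, and let every input list be $\{1,-1\}$. The code $\RS(\F_q,(q+1)/2)$ has at least $p^{2^m-2}$ codewords that miss the input lists in at most $n/p$ positions. This number exceeds $n^{31}$ for $m=8$ and $n^{52000}$ for $m=20$.
\end{ex}

\begin{ex}
Let $p=23$ and $n=q=23^m$. Lemma \ref{lem:good}(b) gives $\phi=Y^4-4Y^2+2$. It takes the value $1$ on $\{\pm3,\pm8\}$ and the value $-1$ on $\{\pm1,\pm7\}$. Hence the full-length code of dimension $2(q-1)/11+1$ has at least $23^{2^m-2}$ codewords with agreement at least $8n/23$ with the lists $\{1,-1\}$.
\end{ex}

\section{Constructions on other evaluation sets}
Theorem \ref{thm:construction} applies to every evaluation set that carries a large subfield space of small degree. Additive subgroups of $\F_q$ were treated in Lemma \ref{lem:additive}. We now give two more classes.

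\begin{lemma}\label{lem:multiplicative}
Let $W$ be the subgroup of index $r$ in $\F_q^*$, and let $D\ge1$ be an integer with $2D<Q$. Then there is a subfield space on $W$ of degree at most $2D|W|/(Q-1)$ and dimension at least $(D+1)^h/r$.
\end{lemma}
\begin{proof}
Put
\[
E=\big\{j\in\{-D,\dots,D\}^h:\ r\mid v(j)\big\}.
\]
Since $r\mid q-1$, equation \eqref{eq:rot} shows that $E$ is closed under $\pi$. At least $(D+1)^h/r$ vectors in $\{0,\dots,D\}^h$ have the same value of $v$ modulo $r$. Subtracting a fixed one of them from each gives distinct elements of $E$. Hence $|E|\ge(D+1)^h/r$.

Put $b=\lfloor D|W|/(Q-1)\rfloor$. For $j\in E$ we have $|v(j)|\le D(q-1)/(Q-1)$, and so $|v(j)/r|\le b$. Thus every $F\in\mF_E$ equals $\overline F(X^r)$ for a unique Laurent polynomial $\overline F$ with exponents between $-b$ and $b$. Every element of $W$ is an $r$-th power in $\F_q^*$, so $\overline F(W)\subseteq\F_Q$ by Lemma \ref{lem:subfield}(a). The polynomials $X^b\overline F$, together with $B=X^b$, form a subfield space on $W$ of degree $2b$ and dimension $|E|$.
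\end{proof}

\begin{lemma}\label{lem:subspace}
Let $W$ be an $h$-dimensional $\F_Q$-subspace of a finite field $K\supseteq\F_Q$, and let $1\le D<Q$. Then there is a subfield space on $W$ of degree $D|W|/Q$ and dimension $\binom{h+D}{D}$.
\end{lemma}
\begin{proof}
Let $w_1,\dots,w_h$ be a basis of $W$, and let $W_i$ be the span of the basis vectors other than $w_i$. The polynomial $\lambda_i=Z_{W_i}/Z_{W_i}(w_i)$ is $\F_Q$-linear and has degree $|W|/Q$. On $W$, it is the $i$-th coordinate function.

Let $\mF$ consist of the polynomials $g(\lambda_1,\dots,\lambda_h)$, where $g\in\F_Q[Y_1,\dots,Y_h]$ has total degree at most $D$, and take $B=1$. These polynomials have degree at most $D|W|/Q$ and map $W$ into $\F_Q$. Since $D<Q$, distinct choices of $g$ define distinct functions on $\F_Q^h$. Hence $\dim\mF=\binom{h+D}{D}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:table}]
Take $d=(Q-1)/\ell$ and $\phi=Y^d$. Let $\Lambda$ be the group of $\ell$-th roots of unity, and let $U=\emptyset$. We choose the subfield space as follows.
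\begin{itemize}
\item In the first row, take $W=\F_q$ and apply Lemma \ref{lem:subfield} to $E=\{0,\dots,D\}^h$. Then $d\delta=D(q-1)/\ell$.
\item In the second row, take $W=S$ and apply Lemma \ref{lem:additive} to the same $E$. Then $d\delta\le D(q-1)/(\ell r)<Dn/\ell$.
\item In the third row, the inequalities $2Dn/\ell<k\le n$ give $2D<\ell<Q$. Apply Lemma \ref{lem:multiplicative} to $W=S$. Then $d\delta\le2Dn/\ell$.
\item In the fourth row, apply Lemma \ref{lem:subspace} to $W=S$. Then $d\delta<Dn/\ell$.
\end{itemize}
In each row, $d\delta<k$, $T=S$, and the dimension of the space is at least $N$. Since $\ell d/Q=1-1/Q$, Theorem \ref{thm:construction} gives the first inequality. Moreover, $\phi(\F_Q)=\Lambda\cup\{0\}$. So after $0$ is added to each input list, every $P_F$ has agreement $n$. This gives the second inequality.
\end{proof}

\begin{cor}\label{cor:johnson}
Let $\ell\ge2$, let $p$ be a prime not dividing $\ell$, and let $\gamma>0$. There is an infinite family of full-length Reed--Solomon codes in characteristic $p$, of rate tending to $1/\ell$, such that
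\[
L_\ell\Big(\F_q,k,(1-\gamma)\sqrt{\ell(k-1)n}\Big)\ge2^{n^{\Omega(1)}}.
\]
\end{cor}
\begin{proof}
Fix a power $Q\ge1/\gamma$ of $p$ with $Q\equiv1\pmod\ell$. Put $n=q=Q^h$ and $k=(q-1)/\ell+1$. The right-hand side of \eqref{eq:johnson} is $\sqrt{n(n-1)}<n$. The first row of Table \ref{tab:1}, with $D=1$, gives $Q^{2^h-2}$ codewords with agreement at least $(1-\gamma)n$. Finally, $2^h=n^{1/\log_2Q}$.
\end{proof}

We end this section with two further examples.

\begin{ex}
Let $Q=4$, $\ell=3$, $D=1$ and $q=4^h$. Let $S$ be a subgroup of $\F_q^*$ of index at most $q^{1/4}$, and put $k=\lfloor2n/3\rfloor+1$. The third row of Table \ref{tab:1} gives $L_3(S,k,3n/4)\ge4^{q^{1/4}-2}$. Thus, the evaluation set need not be dense in the field.
\end{ex}

\begin{ex}
Most input lists can be singletons. Let $p$ be odd and $q=p^h\ge100$. Choose $S$ with $\F_q\subseteq S\subseteq\F_{q^2}$ and $n=100q$, and put $k=n/2$. Take $Q=p$, $W=\F_q$, $E=\{0,1\}^h$ and $\phi=Y^{(p-1)/2}$. Let $U\subseteq S\setminus\F_q$ have size $k-(q+1)/2$. Then only one percent of the input lists have two elements. Theorem \ref{thm:construction} gives $p^{2^h-2}$ codewords with agreement at least
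\[
k+\Big(\frac12-\frac1p\Big)\frac n{100}-\frac12.
\]
\end{ex}

\section{Conclusion}
We have shown that a large characteristic does not guarantee polynomial output lists for list recovery of Reed--Solomon codes. With input lists of size two and a gap that depends only on the rate, the output list can be doubly exponential in the extension degree. For rates above $1/6$ this holds over every finite field of large degree. For smaller rates we have proved it for the degrees divisible by a constant. The same construction shows that the Johnson bound is asymptotically tight at rate $1/\ell$ for every $\ell\ge2$ prime to the characteristic.

Our results do not cover list decoding. For $\ell=1$, a single fibre of $\phi$ contributes no more agreement than it costs in degree, so the construction gives no gap to capacity. Whether a large constant characteristic guarantees polynomial lists in that case remains open.

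\end{document}
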